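\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Nonholonomic rolling as limit of viscoelasticity]
{Realizing nonholonomic rolling\\ as limit of viscoelasticity with dry friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The known justifications of nonholonomic rolling start from a body that is
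already rigid and postulate a force law at its point of contact. We derive
rolling from three-dimensional continuum mechanics.

A convex Kelvin--Voigt body moves on a plane, subject to unilateral contact and
pointwise Coulomb friction with a fixed coefficient $\mu$. Its elastic and
viscous moduli tend to infinity. Below a threshold for $\mu$, every limit is a
rigid motion with inelastic impacts that obeys Coulomb's law with the same
coefficient. For isotropic viscosity with Poisson ratio in $[0,1/3]$ the
threshold exceeds $4/5$, whatever the shape of the body. Under a condition on
the inertia, which every homogeneous body meets if $\mu\le1/2$, a body that
starts rolling follows the Lagrange--d'Alembert equations as long as their
reaction force stays inside the friction cone. For arbitrary $\mu$ and arbitrary
anisotropy the same holds with a smaller cone. The results are unconditional for
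a linear material with large rotations and penalized contact. They also apply to
finite-strain solutions with exact Signorini contact whose deformation tends to
zero uniformly.

MSC2020 numbers: 70F25, 70F40, 74M10, 74M15, 35B25

Keywords: nonholonomic dynamics, constraint realization, Coulomb friction,
viscoelasticity, rigid limit
\end{abstract}

\maketitle

\section{Introduction}

Rolling bodies, such as the Chaplygin ball and the rattleback, are the basic
examples of nonholonomic mechanics. Their equations rest on three assumptions:
the body is rigid, its point of contact is at rest, and the ground exerts no
torque about that point. A real body satisfies none of these. It deforms, it
touches the ground along a patch, and parts of this patch slip.

We prove that all three assumptions come out of a single limit, in which a
viscoelastic body becomes stiff while its coefficient of dry friction stays
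fixed. There are two main results. Theorem~\ref{thm:main} treats friction
coefficients below a threshold, which for common isotropic materials exceeds
$4/5$. It gives the equations satisfied by every limit motion, through sliding,
flight and impacts, and shows that the friction cone decides whether the body
rolls. Theorem~\ref{thm:large} realizes rolling for every friction coefficient,
under a stronger condition on the reaction force.

\subsection{Rolling as an idealization}

The usual way to realize a nonholonomic constraint is to add viscous friction to
a finite-dimensional system and let its coefficient diverge. Eldering~\cite{E}
gave a geometric treatment of this limit, and raised the question which other
mechanisms, Coulomb friction in particular, lead to the same equations. For a
rolling body the physical mechanism is dry friction acting on a deformable
surface, and this brings two new difficulties.

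First, Coulomb's law involves the velocity of the material points in the contact
patch. This differs from the velocity of the body as a whole by the velocity of
deformation. The latter is small in the mean, but the patch shrinks to a point,
and there it need not be small. So a body might slide while its patch sticks,
and the friction coefficient might change in the limit. Secondly, the contact is
unilateral, and the body might leave the rolling motion through a cascade of
tiny bounces. Rigid models with friction and restitution do have such
solutions~\cite{NDC}. The energy estimate alone excludes neither effect.

\subsection{Earlier work}

The realization problem goes back to Carath\'eodory~\cite{C}. For viscous
friction it was solved by Fufaev~\cite{F} for the Chaplygin sleigh, and in
general by Brendelev~\cite{B} and Karapetian~\cite{Kar}; see~\cite{E} for the
history and for unbounded time intervals. Kozlov~\cite{Koz} studied a rigid ball
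with dry friction. Song, Kraus, Kumar and Dupont~\cite{SKKD} used singular
perturbation theory for planar rigid bodies with compliant contacts. All of these
models have finitely many degrees of freedom. Rolling of deformable bodies is
studied in contact mechanics, mostly in a quasistatic half-space approximation,
see~\cite{Kal,BP}.

Rigid dynamics with impacts and dry friction was formulated in terms of measures
by Moreau~\cite{M}. We refer to~\cite{MM,S} for existence results and
to~\cite{CV} for its paradoxes. The analysis of the onset of slip by invariant
directions, which we use at the end of Section~\ref{sec:general}, is familiar in
that field, see e.g.~\cite{AS}.

For continua, Eck, Jaru\v{s}ek and Krbec~\cite{EJK} proved existence for dynamic
viscoelastic contact with small friction, with the contact condition imposed on
velocities. We borrow from their work the use of half derivatives in time, and
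the idea of computing an admissible friction coefficient by localization to a
half-space. Frictionless collisions at finite strain are treated in~\cite{CGK},
and the linearization of a clamped body in~\cite{BKK}. We know of no earlier
derivation of nonholonomic rolling, or of rigid dynamics with Coulomb friction,
from the dynamics of a three-dimensional solid.

\subsection{Outline and method}

Section~\ref{sec:rigid} recalls rigid rolling and Section~\ref{sec:examples}
gives examples. The continuum models are set up in Section~\ref{sec:model}.
Section~\ref{sec:general} contains the first theorem and its proof, and
Section~\ref{sec:large} the second. The appendices contain a half-space
inequality and the existence proof.

The central estimate is Lemma~\ref{lem:capacity}. It bounds the velocity of
deformation, weighted by the contact pressure, by the viscous dissipation in the
bulk. It holds uniformly on all time intervals, so it can be applied inside an
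impact. Below the threshold it shows that the body cannot rebound, and that bulk
dissipation occurs only at impacts. At all other times the patch therefore moves
with the rigid body, and Coulomb's law passes to the limit.

\section{Rigid rolling}\label{sec:rigid}

Let $\Omega\subset\R^3$ be a bounded convex domain whose boundary $\Gamma$ is
smooth and has positive Gauss curvature. The density $\rho$ is smooth and
positive on $\bar\Omega$, with total mass $m$, center of mass $0$ and inertia
tensor $\II$. The ground is the plane through the origin with unit normal $n$.
Gravity is any constant vector $g$, so the plane may be inclined. We write
$a_n=a\cdot n$ and $a_\parallel=a-a_nn$, and call $a$ horizontal if $a_n=0$. For
real $s$ we put $s^-=\max(-s,0)$.

A rigid motion is $y=x(t)+R(t)X$ with $X\in\Omega$ and $R\in SO(3)$. Its angular
velocity $\omega$ is defined by $\dot Ra=R(\omega\times a)$. Let $\gamma=R^Tn$,
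and let $r\in\Gamma$ be the point with inward normal $\gamma$. It depends
smoothly on $R$, and
\begin{equation}\label{eq:convex}
 c|X-r|^2\le\gamma\cdot(X-r)\le C|X-r|^2\qquad(X\in\Gamma).
\end{equation}
The height of this point and the velocity of the material there are
\[
 h=x_n+\gamma\cdot r,\qquad v=\dot x+R(\omega\times r).
\]
If a force $F$, with normal component $N=F_n$, acts at this point, then
\begin{equation}\label{eq:NE}
 m\ddot x=mg+F,\qquad \II\dot\omega+\omega\times\II\omega=r\times R^TF .
\end{equation}
Differentiating $h$ and $v$ gives
\begin{equation}\label{eq:v}
 \dot h=v_n,\qquad \dot v=A(R)F+B(R,\omega),
\end{equation}
where $B$ is smooth and $A$ is the symmetric matrix with
\begin{equation}\label{eq:A}
 F\cdot AF=|F|^2/m+(r\times R^TF)\cdot\II^{-1}(r\times R^TF).
\end{equation}
Let $\ell=\II\omega-m\,r\times R^T\dot x$ be the angular momentum about the
contact point. Then $(x,R,\ell,v)$ are coordinates on phase space, and
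by~\eqref{eq:NE} the time derivative of $(x,R,\ell)$ is a smooth function of
these coordinates that does not involve $F$.

The rolling constraint is $h=0$, $v=0$. D'Alembert's principle says that the
reaction is a force at the contact point, as in~\eqref{eq:NE}. By~\eqref{eq:v}
it must be
\[
 F_c=-MB,\qquad M=A^{-1}.
\]
A \emph{nonholonomic motion} is a solution of~\eqref{eq:NE} with $F=F_c$, $h=0$
and $v=0$. We write $N_c=F_c\cdot n$.

\begin{definition}
A configuration $R$ is \emph{$\mu$-regular} if
\begin{equation}\label{eq:regular}
 \mu\,|n\cdot M\sigma|<\sigma\cdot M\sigma
 \qquad\text{for all horizontal unit vectors }\sigma.
\end{equation}
\end{definition}

This condition excludes a paradox of the rigid model itself. Freeze $A$ and $B$,
suppose that $(\sigma+\mu n)\cdot M\sigma<0$, and put $F=n-\mu\sigma$. For small
$s>0$ the reaction $F_c=F-sM\sigma$ lies strictly inside the friction cone
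$|F_\parallel|\le\mu N$. Yet besides $v=0$, equation~\eqref{eq:v} has the sliding
solution $v=st\sigma$, which obeys Coulomb's law.

\section{Examples}\label{sec:examples}

\begin{proposition}\label{prop:examples}
All configurations are $\mu$-regular in the following cases:
\begin{enumerate}
\item a ball with its center of mass at its center (the Chaplygin ball), for every $\mu$;
\item a homogeneous ellipsoid, for $\mu<2\sqrt6/5\approx0.98$;
\item any homogeneous convex body, for $\mu<8/15$.
\end{enumerate}
\end{proposition}

\begin{proof}
For the ball $r\times\gamma=0$, so $n$ is an eigenvector of $A$ and
$n\cdot M\sigma=0$.

A convex body in $\R^3$ whose uniform distribution has mean zero and identity
covariance lies in the ball of radius $\sqrt{15}$ \cite[Thm.~4.1]{KLS}. For an
ellipsoid the radius is $\sqrt5$. By affine invariance,
$m(a\cdot r)^2\le s\int\rho\,(a\cdot X)^2$ for all $a$, with $s=15$ or $s=5$.
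Summing over the components of $\omega\times r$ gives
$m|\omega\times r|^2\le s\,\omega\cdot\II\omega$. By~\eqref{eq:A} the eigenvalues
of $mA$ then lie in $[1,1+s]$. Kantorovich's inequality gives
$|M\sigma|^2\le\frac{(2+s)^2}{4(1+s)}(\sigma\cdot M\sigma)^2$, and hence
$|n\cdot M\sigma|\le\frac{s}{2\sqrt{1+s}}\,\sigma\cdot M\sigma$.
\end{proof}

The simplest case is a homogeneous ball on a slope of angle $\alpha$, where
$|F_{c\parallel}|/N_c=\frac27\tan\alpha$. Theorem~\ref{thm:main} will derive the
textbook rule from the continuum equations. For $\mu\le4/5$ and viscosity as
in~\eqref{eq:iso}, a viscoelastic ball released from rest rolls in the stiff
limit if $\tan\alpha<7\mu/2$, and does not if $\tan\alpha>7\mu/2$.

\section{The viscoelastic body with dry friction}\label{sec:model}

Let $V=H^1(\Omega;\R^3)$, $(\phi,\psi)=\int_\Omega\rho\,\phi\cdot\psi$ and
$\norm{\phi}^2=(\phi,\phi)$. A \emph{rigid field} is a map
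$X\mapsto a+a'\times X$. Let $\Pi$ be the orthogonal projection onto the
complement of the rigid fields, and $V_0=\Pi V$. We describe the body in the
floating frame~\cite{FdV}:
\[
 y=x+R(X+u),\quad u\in V_0,\qquad
 \dot y=\dot x+Rz,\quad z=\omega\times(X+u)+\dot u .
\]
The strain is $E(u)=\sym\nabla u+\frac\iota2\nabla u^T\nabla u$, with
$\iota\in\{0,1\}$. The potential energy and the Rayleigh function are
\[
 \mathcal U=\frac1\eps\int_\Omega W(E)-mg\cdot x,\qquad
 \mathcal R=\frac1{2\eps}\int_\Omega\DD\dot E:\dot E .
\]
Here $W$ is smooth with a nondegenerate minimum $W(0)=0$, and $\DD$ is a
constant symmetric positive definite operator on symmetric matrices. The ground
exerts a traction $f=pn+\tau$ on $\Gamma$, with $\tau$ horizontal. We put
$\tilde f=R^Tf$, $F=\int_\Gamma f$, $N=\int_\Gamma p$ and
$L=\int_\Omega\rho\,(y-x)\times\dot y$. Lagrange's equations for the kinetic
energy $\frac12\norm{\dot y}^2$ are
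\begin{gather}
 m\ddot x=mg+F,\qquad \dot L=\int_\Gamma(y-x)\times f,\label{eq:momenta}\\
 \ddt(z,\phi)-(z,\omega\times\phi)+S[\phi]=\int_\Gamma\tilde f\cdot\phi
 \qquad(\phi\in V_0),\label{eq:deform}
\end{gather}
where $S[\phi]=\eps^{-1}\int_\Omega(W'(E)+\DD\dot E):E'(u)\phi$. Coulomb's law,
with a fixed $\mu>0$, holds almost everywhere on $(0,T)\times\Gamma$:
\begin{equation}\label{eq:coulomb}
 |\tau|\le\mu p,\qquad \tau\cdot\dot y=-\mu p\,|\dot y_\parallel| .
\end{equation}

We treat two models at once.

\smallskip
\emph{The linear model.} Here $\iota=0$ and $W$ is quadratic. Rotations and the
geometry of contact remain exact. Penetration is resisted by the viscous penalty
\begin{equation}\label{eq:penalty}
 p=\kappa^{-1}\min(1,y_n^-/\kappa)\,(\dot y_n)^-,
 \qquad \kappa=\kappa(\eps)\to0,\quad \eps^2/\kappa\to0 .
\end{equation}

\emph{The finite-strain model.} Here $\iota=1$, so that $E$ is the Green strain
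of $y$ and \eqref{eq:momenta}--\eqref{eq:deform} express the momentum balance of
a frame-indifferent Kelvin--Voigt solid. Contact obeys Signorini's conditions
\[
 y_n\ge0,\qquad p\ge0,\qquad p\,y_n=0 .
\]
In this model we \emph{assume} that $\sup_{t,X}|\nabla u|\to0$ as $\eps\to0$.
\smallskip

Fix $T>0$ and a rigid initial state with $h\ge0$. The body starts in this state,
with $u=\dot u=0$.

\begin{definition}
A \emph{solution} consists of Lipschitz curves $x,R$, a displacement
$u\in H^1(0,T;V_0)$ and a traction $f\in L^2(0,T;L^{4/3}(\Gamma))$. They satisfy
the contact and friction laws, equations \eqref{eq:momenta}--\eqref{eq:deform}
integrated in time from the initial state, and for almost every $t$ the energy
inequality
\[
 \Bigl[\tfrac12\norm{\dot y}^2+\mathcal U\Bigr]_0^t
 +\int_0^t\Bigl(2\mathcal R-\int_\Gamma f\cdot\dot y\Bigr)\le0 .
\]
\end{definition}

The boundary integrals make sense because $V$ has traces in $L^4(\Gamma)$. The
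following is proved in Appendix~\ref{app:existence}.

\begin{proposition}\label{prop:existence}
For every $\mu>0$ and all small $\eps$, the linear model has a solution on $[0,T]$.
\end{proposition}

We do not prove existence for the finite-strain model, so for that model our
results are conditional. Uniqueness is not needed in either model.

\section{The general theory}\label{sec:general}

The limits will be rigid motions of the type introduced by Moreau~\cite{M}.

\begin{definition}\label{def:coulomb}
A \emph{Coulomb motion} is a rigid motion with velocities of bounded variation
and nonincreasing energy that satisfies~\eqref{eq:NE} on $[0,T)$ with a vector
measure $F$, such that:
\begin{enumerate}
\item[(i)] $h\ge0$, $|F_\parallel|\le\mu N$, and $N$ is concentrated on $\{h=0\}$;
\item[(ii)] $F_\parallel=-\mu N\,v_\parallel/|v_\parallel|$ on the set of times that
are not atoms of $N$ and at which $v_\parallel\ne0$;
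\item[(iii)] if $h(t)=0$ and $v_n(t-)\le0$, then $v_n(t+)=0$.
\end{enumerate}
The initial velocities are regarded as left limits at $t=0$.
\end{definition}

We say that solutions $y_\eps$ \emph{converge} to a rigid motion $y_0$ if
$y_\eps\to y_0$ in $C([0,T];V)$ and $\dot y_\eps\to\dot y_0$ in
$L^2((0,T)\times\Omega)$.

\begin{theorem}\label{thm:main}
There is a $\mu_0>0$, depending only on $(\Omega,\rho,\DD)$, with the properties
below. If
\begin{equation}\label{eq:iso}
 \DD E=2\nu E+\lambda(\operatorname{tr}E)\,\mathrm{Id},\qquad 0\le\lambda\le2\nu,
\end{equation}
then one can take $\mu_0=\sqrt{21/32}>4/5$. Let $0<\mu<\mu_0$ and let $y_\eps$ be
solutions of either model.
\begin{enumerate}
\item Every sequence $\eps\to0$ has a subsequence along which $y_\eps$ converges
to a Coulomb motion with the given initial state.
\item Suppose that the initial state has $h=0$ and $v=0$, and let $y_0$ be the
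nonholonomic motion that starts there. If its configurations are $\mu$-regular
and
\[
 |F_{c\parallel}|<\mu N_c\quad\text{on }[0,T],
\]
then the whole family $y_\eps$ converges to $y_0$, and
$\dot y_\eps\to\dot y_0$ in $L^\infty(0,T';L^2)$ for all $T'<T$. Conversely, if
some sequence $y_\eps$ converges to $y_0$, then $|F_{c\parallel}|\le\mu N_c$ on
$[0,T]$.
\end{enumerate}
\end{theorem}

Condition~\eqref{eq:iso} means that the viscous Poisson ratio lies in $[0,1/3]$.
The elastic law may be anisotropic. For such materials and $\mu\le1/2$,
Proposition~\ref{prop:examples} makes the second part applicable to homogeneous
bodies of every shape. Note that the limit leaves the spin about $n$ free:
although the contact is distributed, no constraint of `rubber' type appears.

We do not claim that $4/5$ is optimal, and we do not determine the tangential
velocity after an impact. The scaling keeps the relaxation time of the material
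fixed, so purely elastic bodies are not covered. The penalty~\eqref{eq:penalty}
serves to provide solutions. Its form is used only for~\eqref{eq:contact}
and~\eqref{eq:nospike} below, and the proof also covers the linear material with
exact Signorini contact whenever $\eps\norm{p}_{L^2((0,T)\times\Gamma)}\to0$.

The proof fills the rest of this section. Up to and including
Lemma~\ref{lem:capacity}, $\mu>0$ is arbitrary. We mostly omit the index $\eps$.
Constants $c,C>0$ do not depend on $\eps$, and constants $K$ depend only on
$(\Omega,\rho,\DD)$. We write $o_1$ for a function of time that tends to zero in
$L^1(0,T)$. A term $o(1)$ tends to zero \emph{uniformly} in any time or time
interval that occurs in the formula.

\subsection{Slow and fast variables}

Put $b(\phi,\psi)=\int_\Omega\DD\sym\nabla\phi:\sym\nabla\psi$. This form
vanishes on rigid fields, and by Korn's inequality it is coercive on $V_0$. The
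fast variable is the velocity of deformation
\[
 w=\Pi z=\dot u+\Pi(\omega\times u).
\]
We introduce the dissipation rates
\[
 D=\eps^{-1}b(w,w),\qquad D_\Gamma=-\int_\Gamma f\cdot\dot y .
\]
In both models
\begin{equation}\label{eq:contact}
 p=0\ \text{ where }y_n>0,\qquad p\,\dot y_n\le0 .
\end{equation}
For Signorini contact this holds because $\dot y_n=0$ almost everywhere on
$\{y_n=0\}$. With~\eqref{eq:coulomb} we get
\begin{equation}\label{eq:DGamma}
 D_\Gamma\ge\min(1,\mu)\int_\Gamma p|\dot y| .
\end{equation}
The quantities $\gamma$, $r$ and $h$ are computed from $(x,R)$ as before.

\begin{lemma}\label{lem:apriori}
The quantities $|\dot x|$, $|\omega|$, $\norm z$ and $\int_0^T(N+D+D_\Gamma)$ are
bounded. Moreover $\sup_t\norm{u}_V^2/\eps\to0$, $\sup_th^-\to0$, and
\begin{equation}\label{eq:local}
 \int_0^T\!\!\int_\Gamma p\,\bigl(|u|+|X-r|+|h|\bigr)\to0 .
\end{equation}
The fast variable satisfies $w(0)=0$ and, for $\phi\in V_0$,
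\begin{equation}\label{eq:w}
 \ddt(w,\phi)+\frac1\eps b(w,\phi)=\int_\Gamma\tilde f\cdot\phi+G[\phi],
 \qquad \eps\int_0^T\norm{G}_{V_0'}^2\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta=0$ in the linear model and $\delta=\sup|\nabla u|$ in the other, so
$\delta\to0$. Then $E=\sym\nabla u+O(\delta|\nabla u|)$ and
$\dot E=\sym\nabla\dot u+O(\delta|\nabla\dot u|)$. The energy inequality,
together with the inequalities of Korn and Gronwall, gives
\[
 |\dot x|^2+\norm z^2+\frac1\eps\norm u_V^2
 +\int_0^T\Bigl(\frac1\eps\norm{\dot u}_V^2+D_\Gamma\Bigr)\le C .
\]
Since $\int\rho\,X\times z=\II\omega+O(|\omega|\norm u)$, also $\omega$ is
bounded, and hence so is $\int D$. The first equation in~\eqref{eq:momenta}
bounds $\int N$. We claim that
\begin{equation}\label{eq:nospike}
 \sup_t\int_\Gamma y_n^-\to0,\qquad \int_0^T\!\!\int_\Gamma p|u|\to0 .
\end{equation}
In the finite-strain model this is clear, since $|u|\le C\delta$. In the linear
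model let $\Phi(s)=\int_0^s\min(1,s'/\kappa)\dd s'\ge s-\kappa$. Then
$\partial_t\Phi(y_n^-)\le\kappa p$, so $\int_\Gamma y_n^-\le C\kappa$. Also
$\kappa\int_\Gamma p^2\le D_\Gamma$, and therefore
\[
 \int_0^T\!\!\int_\Gamma p|u|\le C\sqrt\eps\int_0^T\norm p_{L^{4/3}}
 \le C\sqrt\eps\int_0^TN^{1/2}\norm p_{L^2}^{1/2}\le C(\eps^2/\kappa)^{1/4}.
\]
This proves~\eqref{eq:nospike}.

We have $y_n=h+\gamma\cdot(X-r)+\gamma\cdot u$. By~\eqref{eq:convex},
$c\min(h^-,1)^2\le\int_\Gamma(y_n^-+|u|)$, so $h^-\to0$ uniformly. Where $p>0$ we
have $h+c|X-r|^2\le|u|$. Now~\eqref{eq:local} follows from~\eqref{eq:nospike} and
the Cauchy--Schwarz inequality.

The definition of $S$ gives
\begin{equation}\label{eq:S}
 |\eps S[\phi]-b(\dot u,\phi)|\le C(\norm u_V+\delta\norm{\dot u}_V)\norm\phi_V .
\end{equation}
Take $\phi=u(t)$ in~\eqref{eq:deform} and integrate by parts in time. The
inertial terms are $O(\sqrt\eps)$, and the boundary term tends to zero
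by~\eqref{eq:nospike}. Hence
\[
 \frac1{2\eps}b(u(t),u(t))\le\frac C\eps\int_0^t\norm u_V^2+o(1),
\]
and $\sup\norm u_V^2/\eps\to0$ by Gronwall's inequality. Finally,
\eqref{eq:deform} is~\eqref{eq:w} with
$G[\phi]=(z,\omega\times\phi)-S[\phi]+b(w,\phi)/\eps$. By~\eqref{eq:S},
$\eps\norm G^2\le C(\eps+\norm u_V^2/\eps+\delta^2\norm{\dot u}_V^2/\eps)=o_1$.
\end{proof}

The slow variables form the rigid state $(x,R,\dot x,\hat\omega)$, where
$\hat\omega=\II^{-1}R^TL=\omega+O(\sqrt\eps)$. From now on $v$, $\ell$ and $B$ are
computed from this state. By~\eqref{eq:local} the torque in~\eqref{eq:momenta}
equals $Rr\times F+o_1$. This is d'Alembert's principle in the limit:
\emph{the slow variables satisfy the rigid equations \eqref{eq:NE} and
\eqref{eq:v} up to errors $o_1$.} Furthermore,
\begin{equation}\label{eq:split}
 \dot y=\dot x+R(\hat\omega\times X+w)+O(\sqrt\eps)
       =v+Rw+O\bigl(|X-r|+\sqrt\eps\bigr)
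\end{equation}
uniformly in $X$. As $w\in L^2(0,T;V_0)$ and $\dot w\in L^2(0,T;V_0')$, we may
take $\phi=w$ in~\eqref{eq:w}. Using~\eqref{eq:local} and~\eqref{eq:split} we find
\begin{equation}\label{eq:wenergy}
 \frac12\ddt\norm w^2+D=\int_\Gamma f\cdot Rw+o_1=-D_\Gamma-F\cdot v+o_1 .
\end{equation}

The next lemma says that an impact takes much longer than the time $\eps$ in
which $w$ relaxes.

\begin{lemma}\label{lem:short}
We have $\sup_t\norm w\to0$, and $\int_J(N+D_\Gamma)=o(1)$ for intervals $J$ of
length at most $\eps$.
\end{lemma}

\begin{proof}
Let $t_0\in J$ and $\eta\in(0,1)$. Take a cutoff function $0\le\chi\le1$ that
equals $1$ within distance $\eta$ of $r(t_0)$, vanishes beyond distance $2\eta$,
and has $|\nabla\chi|\le C/\eta$. The field $\phi=\Pi(\chi\gamma(t_0))$ satisfies
$\norm\phi_V\le C\eta^{1/2}$ and $|\phi-\chi\gamma(t_0)|\le C\eta^3$. On $J$ both
$\gamma$ and $r$ vary by $O(\eps)$, and $\tilde f\cdot\gamma=p$. Thus
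\eqref{eq:local} and~\eqref{eq:w} give
\[
 \int_JN-C\eta^3-o(1)\le\int_J\!\int_\Gamma\tilde f\cdot\phi
 \le C\eta^{1/2}\Bigl(1+\int_J\bigl((D/\eps)^{1/2}+\norm G\bigr)\Bigr)
 \le C\eta^{1/2}.
\]
Since $\eta$ is arbitrary, $\int_JN=o(1)$. By~\eqref{eq:wenergy},
\[
 \ddt\norm w^2+\frac c\eps\norm w^2+2D_\Gamma\le a(t):=CN+|o_1|,
\]
and $\int_Ja=o(1)$ for all such $J$. Hence
$\norm{w(t)}^2\le\int_0^te^{-c(t-s)/\eps}a(s)\dd s=o(1)$. Integrating the same
inequality over $J$ gives $\int_JD_\Gamma=o(1)$.
\end{proof}

\subsection{The velocity of deformation on the contact patch}

We shall need test functions outside $V_0$. To this end we adjust $w$ by a rigid
field that is determined in the interior of the body. Choose a basis
$q_1,\dots,q_6$ of the rigid fields and $\psi_j\in C_c^\infty(\Omega;\R^3)$ with
$(q_i,\psi_j)=\delta_{ij}$. Put $\hat w=w-\sum_j(w,\psi_j)q_j$. Then
$\hat w-w\to0$ uniformly, by Lemma~\ref{lem:short}.

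Let $I\subset[0,T]$ be an interval, and set
\[
 \theta(t)=\min\bigl(1,\dist(t,\R\setminus I)/\eps\bigr),\qquad U=\theta\hat w .
\]
Applying~\eqref{eq:w} to $\Pi\phi$ shows that for all $\phi\in V$, on the whole
time axis,
\begin{equation}\label{eq:U}
 \ddt(U,\phi)+\frac1\eps b(U,\phi)
 =\int_\Gamma\theta\tilde f\cdot\phi+G_I[\phi]+(Q,\phi).
\end{equation}
Here $G_I[\phi]=\theta G[\Pi\phi]+\dot\theta(\hat w,\phi)$, and $Q(t)$ is some
rigid field. We can estimate $Q$ by taking $\phi=\psi_j$, because then the time
derivative and the boundary term both vanish. Since
$\eps\int\dot\theta^2\le2$, we obtain
\begin{equation}\label{eq:Ubounds}
 \eps\int\norm{G_I}_{V'}^2=o(1),\qquad
 \int\Bigl(\frac1\eps\norm U_V^2+\eps\norm Q_{L^\infty}^2\Bigr)\le K\int_ID+o(1).
\end{equation}

\begin{lemma}\label{lem:capacity}
There is a constant $K_0$, depending only on $(\Omega,\rho,\DD)$, such that for
all intervals $I\subset[0,T]$
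\[
 \int_I\!\int_\Gamma p|w|\le K_0\int_ID+o(1).
\]
\end{lemma}

\begin{proof}
The curve $\gamma$ is Lipschitz uniformly in $\eps$. After dividing $I$ into a
bounded number of pieces, we may assume that $\tilde f\cdot\gamma_0\ge p/2$ on $I$
for a constant unit vector $\gamma_0$. We take $\phi=|U|\gamma_0$
in~\eqref{eq:U}, and note that $\norm\phi_V\le\norm U_V$.
By~\eqref{eq:Ubounds},
\begin{equation}\label{eq:tested}
 \frac12\iint\theta p|U|\le\int\langle\dot U,\phi\rangle+K\int_ID+o(1),
\end{equation}
where $\langle\cdot,\cdot\rangle$ extends $(\cdot,\cdot)$ to $V'\times V$.

To estimate the inertial term, let $\norm\psi_{-1}$ be the norm of
$(\psi,\cdot)$ as a functional on $H_0^1$. We use the interpolation inequality
\begin{equation}\label{eq:interp}
 \norm\psi^2\le K\norm\psi_V\norm\psi_{-1}\qquad(\psi\in V).
\end{equation}
Indeed, let $\chi_d=\min(1,\dist(\cdot,\Gamma)/d)$ with $d$ small. Poincar\'e's
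inequality along the normals to $\Gamma$ gives
\[
 \norm\psi^2\le K(\psi,\chi_d\psi)+Kd^2\norm\psi_V^2
 \le K\norm\psi_{-1}\bigl(\norm\psi_V+\norm\psi/d\bigr)+Kd^2\norm\psi_V^2,
\]
and we take for $d$ a small multiple of $\norm\psi/\norm\psi_V$.

Let $\mathcal F$ be the unitary Fourier transform in time, and put
\[
 [U]^2=\int|\xi|\,\norm{\mathcal FU(\xi)}^2\dd\xi
 =\frac1{2\pi}\iint\frac{\norm{U(t)-U(s)}^2}{|t-s|^2}\dd s\dd t .
\]
The second expression shows that $[\phi]\le[U]$. By Plancherel's theorem and
\eqref{eq:interp},
\[
 \int\langle\dot U,\phi\rangle\le[U][\phi]\le[U]^2
 \le K\Bigl(\frac1\eps\int\norm U_V^2\Bigr)^{1/2}
      \Bigl(\eps\int\norm{\dot U}_{-1}^2\Bigr)^{1/2}.
\]
The traction does not act on $H^1_0$. So by~\eqref{eq:U} and~\eqref{eq:Ubounds}
the right-hand side is at most $K\int_ID+o(1)$.

Now~\eqref{eq:tested} gives the required bound for the part of $I$ where
$\theta=1$. The rest consists of two intervals of length at most $\eps$. There we
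use $|w|\le|\dot y|+C$, \eqref{eq:DGamma} and Lemma~\ref{lem:short}.
\end{proof}

It follows that for small $\mu$ friction feeds less power into the deformation
than viscosity takes out. This property defines our threshold.

\begin{lemma}\label{lem:work}
Let $\mu_0=1/K_0$, or $\mu_0=\sqrt{21/32}$ if~\eqref{eq:iso} holds. For
$\mu<\mu_0$ there is a $\vartheta<1$ such that for all intervals $I\subset[0,T]$
\[
 \int_I\!\int_\Gamma\tau\cdot Rw\le\vartheta\int_ID+o(1).
\]
\end{lemma}

\begin{proof}
The first case is immediate from Lemma~\ref{lem:capacity}.
Assume~\eqref{eq:iso} and fix a small $\eta>0$. The constants $C$ below do not
depend on $\eta$.

Let $t_0\in I$. Take coordinates with origin $r(t_0)$ and third axis
$\gamma_0=\gamma(t_0)$, and let $\rho_0$ be the density at this origin. Near it,
$\Omega$ is given by $X_3>\varphi(X_1,X_2)$, where $\varphi$ vanishes to second
order. The map $Y=X-\varphi\gamma_0$ flattens $\Gamma$ and preserves volume, and
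its derivative is $\mathrm{Id}+O(\eta)$ on the ball of radius $\eta$. Choose
$0\le\chi\le1$ supported in this ball, equal to $1$ on a ball of some radius
$\eta'(\eta)>0$, and with $\norm{\nabla\chi}_{L^3}\le\eta$. A logarithmic cutoff
has these properties. After dividing $I$ into a number of pieces that does not
depend on $\eps$, we may assume that $|r-r(t_0)|\le\eta'/2$ and
$|\gamma-\gamma_0|\le\eta$ on $I$.

On the half-space $Y_3>0$ define $U^\flat=\chi\rho U/\rho_0$. On its boundary
define $f^\flat$ by $f^\flat\dd Y_1\dd Y_2=\theta\chi\tilde f\dd S$. Let $b^\flat$
be the form $b$ of the half-space, and let $\phi\in H^1(\R^3_+;\R^3)$. By
H\"older's inequality and the Sobolev embedding into $L^6$,
\[
 \norm{\nabla_YU^\flat-\chi\nabla_XU}_{L^2}\le C\eta\norm U_V,\qquad
 \norm{\nabla_X(\chi\phi)-\chi\nabla_Y\phi}_{L^2}+\norm{\chi\phi}_{L^2}
 \le C\eta\norm{\nabla\phi}_{L^2}.
\]
Insert $\chi\phi$ in~\eqref{eq:U}, and represent the error terms by the Riesz
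theorem. This gives
\[
 \rho_0\ddt\int U^\flat\cdot\phi+\frac1\eps b^\flat(U^\flat,\phi)
 =\int_{\R^2}f^\flat\cdot\phi+\int\mathsf G:\nabla\phi ,
\]
where by~\eqref{eq:Ubounds}
\[
 \eps\int\norm{\mathsf G}_{L^2}^2\le C\eta^2\int_ID+o(1),\qquad
 \frac1\eps\int b^\flat(U^\flat,U^\flat)\le(1+C\eta)\int_ID .
\]
Lemma~\ref{lem:halfspace} in Appendix~\ref{app:halfspace} now yields
\begin{equation}\label{eq:flat}
 \iint f_3^\flat\,|(U_1^\flat,U_2^\flat)|\le(\mu_0^{-1}+C\eta)\int_ID+o(1).
\end{equation}

Everywhere on $\Gamma$ we have $\tau\cdot Rw\le Cp$, by~\eqref{eq:coulomb}
and~\eqref{eq:split}. So the part of $I\times\Gamma$ where $\theta\chi\ne1$
contributes at most $o(1)$, by~\eqref{eq:local} and Lemma~\ref{lem:short}. Where
$\theta\chi=1$ we have
\[
 \tau\cdot Rw\le\mu p\bigl(|(U^\flat_1,U^\flat_2)|+C\eta|w|+o(1)\bigr),
 \qquad p\dd S\le(1+C\eta)f_3^\flat\dd Y_1\dd Y_2 .
\]
Moreover $f_3^\flat\ge0$ everywhere. Thus~\eqref{eq:flat} and
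Lemma~\ref{lem:capacity} give the claim with $\vartheta=\mu/\mu_0+C\eta$, which is
less than $1$ for small $\eta$.
\end{proof}

\subsection{The limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part (1)]
By~\eqref{eq:contact}, \eqref{eq:local} and~\eqref{eq:split} we have
$\int_\Gamma p\,(Rw)_n\le-Nv_n+o_1$. Integrate the first equality
in~\eqref{eq:wenergy} and apply Lemmas~\ref{lem:short} and~\ref{lem:work}.
Restoring the index $\eps$, we get
\begin{equation}\label{eq:key}
 (1-\vartheta)\int_ID_\eps+\int_IN_\eps\,v_{\eps,n}\le o(1)
 \qquad\text{for all intervals }I\subset[0,T].
\end{equation}

The slow velocities have uniformly bounded variation. Along a subsequence,
$(x_\eps,R_\eps)$ converges uniformly, $(\dot x_\eps,\hat\omega_\eps)$ converges
pointwise, and $F_\eps\dd t$ and $D_\eps\dd t$ converge weakly to measures $F$ and
$\bar D$ on $[0,T]$. By~\eqref{eq:split} and Lemmas~\ref{lem:apriori}
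and~\ref{lem:short}, $y_\eps$ converges to a rigid motion that
satisfies~\eqref{eq:NE} and condition~(i) of Definition~\ref{def:coulomb}. The
rigid energy of the slow variables has derivative $F_\eps\cdot v_\eps+o_1$. So
by~\eqref{eq:wenergy} the energy of the limit is nonincreasing.

\emph{There is no rebound.} Let $h(t)=0$ and $v_n(t-)\le0$. Since $h\ge0$, we have
$v_n(t+)\ge0$. Suppose that $v_n(t+)=3a>0$. There are times $t'\le t<t''$,
arbitrarily close to $t$, with $v_n(t')<a$ and $v_n(t'')>2a$. For small $\eps$
there is then an interval $I_\eps\subset[t',t'']$ on which $v_{\eps,n}$ goes from
$a$ to $2a$ and stays at least $a$. By~\eqref{eq:key}, $\int_{I_\eps}N_\eps\to0$.
But~\eqref{eq:v} gives $a\le C\int_{I_\eps}N_\eps+C(t''-t')+o(1)$. This is a
contradiction for small $t''-t'$, and (iii) follows.

\emph{Coulomb's law holds.} Let $\mathcal A$ be the countable set consisting of
$0$, $T$ and the atoms of $N$. If $\Psi\colon\R^3\to\R^3$ is Lipschitz, then every
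weak limit of $\Psi(v_\eps)\cdot F_\eps\dd t$ agrees with $\Psi(v)\cdot F$ outside
$\mathcal A$. To see this, let $\eta>0$. After removing finitely many points of
$\mathcal A$, we can cover the rest of $[0,T]$ by open intervals whose closures
have $(N+\mathrm dt)$-measure less than $\eta$. For $s,t$ in one such interval and
small $\eps$ we have $|v_\eps(t)-v(s)|\le C\eta$, by~\eqref{eq:v}. So the two
measures differ there by at most $C\eta N$.

If $t\notin\mathcal A$ and $h(t)=0$, then $h$ is differentiable at $t$ and has a
minimum there, so $v_n(t)=0$. Thus $Nv_n=0$ outside $\mathcal A$, and
\eqref{eq:key} shows that $\bar D$ is concentrated on $\mathcal A$. Next,
\eqref{eq:coulomb} gives
$\tau\cdot v_\eps+\mu p|v_{\eps\parallel}|\le2\mu p|\dot y_\eps-v_\eps|$. By
\eqref{eq:split} and Lemma~\ref{lem:capacity},
\[
 \int_I\bigl(F_{\eps\parallel}\cdot v_\eps+\mu N_\eps|v_{\eps\parallel}|\bigr)
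 \le2\mu K_0\int_ID_\eps+o(1)
\]
for all $I$. In the limit, $F_\parallel\cdot v+\mu N|v_\parallel|\le0$ outside
$\mathcal A$. Together with $|F_\parallel|\le\mu N$ this is (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part (2)]
The converse statement follows from (i), because~\eqref{eq:NE} determines $F$ from
the motion. For the direct statement it suffices to show that $y_0$ is the only
Coulomb motion with its initial state. The limit measure then has no atoms in
$[0,T)$, so the slow velocities converge uniformly on $[0,T']$, and we
apply~\eqref{eq:split}.

Suppose that a Coulomb motion agrees with $y_0$ up to a time $t_0<T$. We show that
it does so a little longer. First, for $R$ near $R(t_0)$,
\begin{equation}\label{eq:painleve}
 n\cdot AF\ge cN\qquad\text{whenever }|F_\parallel|\le\mu N .
\end{equation}
Indeed, $n\cdot An>0$. If~\eqref{eq:painleve} failed, then at $R(t_0)$ some $F$ in
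the cone with $N=1$ would satisfy $AF=s\sigma$, with $s>0$ and $\sigma$ a
horizontal unit vector. Then
$s\,\sigma\cdot M\sigma=\sigma\cdot F\le\mu=s\mu\,n\cdot M\sigma$, contrary
to~\eqref{eq:regular}.

\emph{Contact persists.} By (iii), $v_n$ does not jump at $t_0$. By
\eqref{eq:painleve}, $N$ has no atom there, so the state is continuous at $t_0$.
On a short interval after $t_0$ the vector $F_c=-MB$ therefore stays inside the
cone, and $B_n=-n\cdot AF_c<0$. A flight in this interval would begin with
$h=\dot h=0$, by (iii), and continue with $\ddot h=B_n<0$, which is impossible.
Hence $h=0$ and $v_n=0$ there. Then $n\cdot AF=-B_n\dd t$. So $F$ has a bounded
density by~\eqref{eq:painleve}, and $v$ is Lipschitz and horizontal.

\emph{Slip cannot start.} Where $v\ne0$ write $\sigma=v/|v|$. By (ii) we have
$\dot v=Z(\sigma)$ almost everywhere on this set, with
\[
 Z(\sigma)=A\bigl(N(\sigma)(n-\mu\sigma)-F_c\bigr),\qquad
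 N(\sigma)=\frac{n\cdot AF_c}{n\cdot A(n-\mu\sigma)} .
\]
The vector $Z$ is horizontal and depends smoothly on $\sigma$ and on the state.
Freeze the state at $t_0$, and let $Z_r$ and $Z_a$ be the radial and angular
components of $Z$, as functions of the polar angle of $\sigma$.

If $Z_a=0$, then $F_c=N(\sigma)(n-\mu\sigma)-Z_rM\sigma$. Taking the inner product
with $\sigma+\mu n$ gives
\[
 0<\sigma\cdot F_c+\mu N_c=-Z_r\,(\sigma+\mu n)\cdot M\sigma ,
\]
so $Z_r<0$ by~\eqref{eq:regular}. By compactness there are $\Lambda,c>0$ with
$Z_r-\Lambda Z_a^2\le-2c$ on the whole circle.

Moreover $Z_a$ has a zero. For let $\sigma,\sigma^\perp$ be principal axes of the
quadratic form of $M$ on the horizontal plane. Then
$(\sigma^\perp\cdot M\sigma^\perp)Z_a=-\sigma^\perp\cdot F_c$, so $Z_a$ takes
opposite values at $\sigma$ and $-\sigma$. Consequently the integral of
$(|Z_a|+s)^{-1}$ over the circle diverges as $s\downarrow0$. Choose $c_s$ such that
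\[
 k'=-\Lambda Z_a+\frac{c_s}{|Z_a|+s}
\]
has mean zero, and so defines a periodic function $k$. Then $c_s\to0$ as
$s\downarrow0$, and for small $s$ we have $Z_r+k'Z_a\le-c$. This quantity remains
negative for states near the one at $t_0$. Where $v\ne0$, the Lipschitz function
$|v|e^k$ has time derivative $e^k(Z_r+k'Z_a)<0$. It vanishes at $t_0$, so $v=0$ on
an interval after $t_0$. There $F=F_c$, and the motion is $y_0$.
\end{proof}

\section{Beyond the friction threshold}\label{sec:large}

For large $\mu$ we can no longer exclude rebounds in general, and the rigid model
may have several solutions. Nevertheless rolling is still realized, provided that
its reaction force is close enough to the normal.

\begin{theorem}\label{thm:large}
For every $\mu>0$ there is a $\mu_1>0$, depending only on $\mu$ and
$(\Omega,\rho,\DD)$, such that the following holds. Let $y_0$ be a nonholonomic
motion with $|F_{c\parallel}|<\mu_1N_c$ on $[0,T]$, and let $y_\eps$ be solutions
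of either model with the same initial state. Then $y_\eps$ converges to $y_0$, and
$\dot y_\eps\to\dot y_0$ in $L^\infty(0,T;L^2)$.
\end{theorem}

Dissipation controls $|v|$ only while the body is in contact. To control it during
flight as well, we add a cross term to the relative energy, as one does in the
theory of hypocoercivity~\cite{V}.

\begin{proof}
We omit the index $\eps$ again. If $v\to0$ uniformly on $[0,t_0]$, then the slow
variables converge uniformly on $[0,t_0]$ to those of $y_0$. This follows from
Gronwall's inequality, since the equations for $(x,R,\ell)$ do not involve $F$. So
it suffices to show that $v\to0$ uniformly.

Let $K_2=\max(K_0,1,1/\mu)$. By~\eqref{eq:split}, \eqref{eq:DGamma} and
Lemma~\ref{lem:capacity},
\begin{equation}\label{eq:Nv}
 \int_IN|v|\le K_2\int_I(D+D_\Gamma)+o(1).
\end{equation}
Let $a$ be the maximum of the operator norm of $A(R)$, and put
\[
 k=\frac1{4a(1+\mu)K_2},\qquad \mu_1=\frac km .
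\]

Assume that $v\to0$ uniformly on $[0,t_0]$, which is true for $t_0=0$. Let
$A_0,M_0,F_0,N_0$ be the values of $A,M,F_c,N_c$ along $y_0$ at time $t_0$, and let
$\zeta=A_0F_0/|A_0F_0|$. Consider
\[
 H=\tfrac12v\cdot M_0v+k|v|(\zeta\cdot v)+N_0h+\tfrac12\norm w^2 .
\]
We have $H(t_0)=o(1)$ and $H\ge|v|^2/(4a)-o(1)$. The gradient $\Psi$ of
$|v|(\zeta\cdot v)$ satisfies $|\Psi|\le2|v|$ and $\zeta\cdot\Psi\ge|v|$. Also
$|A_0F_0|\ge N_0/m$.

Let $d>0$ be small. For $t\in[t_0,t_0+d]$, and as long as $|v|\le d$, the slow
variables are within $Cd+o(1)$ of the state of $y_0$ at $t_0$. So for small $\eps$
\[
 \dot v=A_0(F-F_0)+O(d)(1+N)+o_1 .
\]
We differentiate $H$, using~\eqref{eq:wenergy} and $\dot h=v_n+o_1$. The terms
$F\cdot v$ and $N_0v_n$ cancel, and we are left with
\[
 \dot H\le-D-D_\Gamma+\Bigl(\frac1{2K_2}+Cd\Bigr)N|v|
 +\bigl(|F_{0\parallel}|-\mu_1N_0+Cd\bigr)|v|+o_1 .
\]
Fix $d$, independently of $t_0$, so small that $Cd\le1/(2K_2)$ and the last bracket
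is negative. Then~\eqref{eq:Nv} gives $H\le o(1)$ up to the first time at which
$|v|=d$. For small $\eps$ this value is therefore never reached, and $v\to0$
uniformly on $[t_0,t_0+d]\cap[0,T]$. Finitely many such steps cover $[0,T]$.
\end{proof}

\subsection{The Chaplygin ball and the rattleback}

Let $g=-|g|n\ne0$. For the Chaplygin ball $N_c=m|g|$, while $F_{c\parallel}$ is
quadratic in $\omega$. Theorem~\ref{thm:large} thus applies to all its motions
below a fixed kinetic energy. Rescaling time does not change their paths. So every
path of the Chaplygin ball is realized, for every friction coefficient and every
viscosity tensor.

For a general body $F_c=m|g|n$ at an equilibrium. By conservation of energy,
Theorem~\ref{thm:large} covers all rolling motions that start with small velocity
near a strict minimum of the height of the center of mass, for any $T$. This
includes the small oscillations of a rattleback.

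\appendix

\section{An inequality on the half-space}\label{app:halfspace}

The notation of this appendix is local. We write $U_\parallel=(U_1,U_2)$.

\begin{lemma}\label{lem:halfspace}
Assume~\eqref{eq:iso}, and let $\rho_0,\eps>0$. Let $U\in L^2(\R;H^1(\R_+^3))$,
$f\in L^2(\R;L^{4/3}(\R^2))$ and $\mathsf G\in L^2(\R\times\R^3_+)$ satisfy
\[
 \rho_0\ddt\int U\cdot\phi+\frac1\eps b^\flat(U,\phi)
 =\int_{\R^2}f\cdot\phi+\int\mathsf G:\nabla\phi
\]
for all $\phi\in H^1(\R^3_+;\R^3)$. Then, with $C$ depending only on $\DD$,
\[
 \int_\R\int_{\R^2}f_3|U_\parallel|\le\sqrt{\frac{32}{21}}
 \biggl[\Bigl(\frac1\eps\int b^\flat(U,U)\Bigr)^{1/2}
 +C\Bigl(\eps\int\norm{\mathsf G}_{L^2}^2\Bigr)^{1/2}\biggr]^2 .
\]
\end{lemma}

\begin{proof}
By rescaling time, $f$ and $\mathsf G$, we may take $\rho_0=\eps=\nu=1$. A hat
denotes the Fourier transform in $(t,Y_1,Y_2)$, with dual variables $(\xi,k)$. Put
\[
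 s=\frac1{\lambda+2}\in\Bigl[\frac14,\frac12\Bigr],\qquad
 q=\sqrt{|k|^2+i\xi},\qquad r=\sqrt{|k|^2+is\xi},\qquad \psi=\re q,
\]
where the roots have positive real part.

\emph{Step 1: reduction to one frequency.} We have
$q=(4\pi)^{-1/2}\int_0^\infty(1-e^{-q^2t})t^{-3/2}\dd t$, and $e^{-|k|^2t}$ is the
characteristic function of a centered Gaussian. Hence
$\psi=\int(1-\cos(\xi t+k\cdot Y))\,\Theta(\mathrm dt,\mathrm dY)$ for a positive
measure $\Theta$. For $a\in L^2(\R\times\R^2)$ it follows that
$\int\psi|\hat a|^2=\frac12\int\norm{a(\cdot+j)-a}_{L^2}^2\,\Theta(\mathrm dj)$.
This does not increase when $a$ is replaced by $|a|$. Therefore
\begin{equation}\label{eq:duality}
 \iint f_3|U_\parallel|\le\Bigl(\int\frac{|\hat f_3|^2}\psi\Bigr)^{1/2}
 \Bigl(\int\psi\,|\hat U_\parallel(0)|^2\Bigr)^{1/2},
\end{equation}
where $(0)$ denotes the value at $Y_3=0$.

For almost every $(\xi,k)$ the function $\hat U$ solves a variational problem on
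the half-line, with the form $i\xi\int\hat U\cdot\bar\phi+b_k(\hat U,\phi)$. Here
$b_k$ is $b^\flat$ with the horizontal gradient replaced by $ik$. By Korn's
inequality on the half-space, the modulus of this form is uniformly coercive for
the squared norm $\int(|\phi'|^2+(|k|^2+|\xi|)|\phi|^2)$, which dominates
$\psi|\phi(0)|^2$. By the Lax--Milgram theorem we can write $\hat U=U^0+U^1$, where
$U^0$ is driven by $\hat f$ alone and
\[
 b_k(U^1,U^1)+\psi|U^1(0)|^2\le C\int_0^\infty|\hat{\mathsf G}|^2 .
\]
We shall prove that
\begin{equation}\label{eq:symbol}
 b_k(U^0,U^0)\ge\frac7{32}\frac{|\hat f_3|^2}\psi+\frac34\,\psi\,|U^0_\parallel(0)|^2 .
\end{equation}
Since $2\sqrt{\frac7{32}\cdot\frac34}=\sqrt{21/32}$, the lemma follows by
integrating~\eqref{eq:symbol} and using~\eqref{eq:duality} and the triangle
inequality.

\emph{Step 2: the boundary relation.} By symmetry we may assume that $\xi>0$ and
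that the wave vector is $(k,0)$ with $k>0$. We now write $U$ and $f$ for $U^0(0)$
and $\hat f$. The decaying solutions are spanned by
\[
 (ik,0,-r)e^{-rY_3},\qquad(q,0,ik)e^{-qY_3},\qquad(0,1,0)e^{-qY_3}.
\]
Their tractions are $(2ikr,0,-k^2-q^2)$, $(k^2+q^2,0,2ikq)$ and $(0,q,0)$. Put
\[
 z=\frac rq,\qquad \fm=\frac{qr-k^2}{i\xi}=1-\frac{1-s}{1+z},\qquad
 \zeta=(2\fm-1)\frac kq .
\]
The two expressions for $\fm$ agree because $(qr-k^2)(q+r)=i\xi(r+sq)$.
Eliminating the three amplitudes gives
\[
 f_1=\Bigl(q+(3-4\fm)\frac{k^2}q\Bigr)U_1-i\zeta f_3,\qquad f_2=qU_2,\qquad
 U_3=\frac\fm qf_3-i\zeta U_1 .
\]
Since $b_k(U^0,U^0)=\re(f\cdot\bar U)$, we obtain
\begin{equation}\label{eq:form}
 b_k(U^0,U^0)\ge\psi|U_\parallel|^2+k^2\re\Bigl(\frac{3-4\fm}q\Bigr)|U_1|^2
 +\re\Bigl(\frac\fm q\Bigr)|f_3|^2-2|\im\zeta|\,|U_1||f_3| .
\end{equation}

\emph{Step 3: bounds for $\fm$.} The number $z^2=s+(1-s)k^2/(k^2+i\xi)$ lies on the
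lower half of the circle with diameter $[s,1]$. So $z=|z|e^{-i\varphi}$ with
$\sqrt s\le|z|\le1$, $0\le\varphi<\pi/4$ and
$\sin2\varphi\le\frac{1-s}{1+s}\le\frac35$. In particular $\tan\varphi\le\frac13$.
Using $|1+z|^2\ge4|z|\cos\varphi$, we get
\[
 \frac12\le\re\frac1{1+z}\le\frac1{1+\sqrt s},\qquad
 0\le\im\frac1{1+z}\le\frac{\tan\varphi}4\le\frac1{12},
\]
where the upper bound for the real part uses $(\re z)^2\ge\re z^2\ge s$. Hence
\[
 \tfrac12\le\sqrt s\le\re\fm\le\tfrac{1+s}2\le\tfrac34,\qquad
 -\tfrac1{16}\le\im\fm\le0 .
\]

\emph{Step 4: conclusion.} Write $q=|q|e^{i\theta}$ with $0<\theta<\pi/4$. Put
$c=\cos2\theta=k^2/|q|^2$ and $d=2\re\fm-1\in[0,\frac12]$. By Step~3 the second term
on the right of~\eqref{eq:form} is nonnegative, and
\[
 \psi\re\frac\fm q\ge\cos^2\theta\Bigl(\re\fm-\frac1{16}\Bigr)=\frac{(1+c)(7+8d)}{32},
 \qquad|\im\zeta|\le\sqrt c\,\Bigl(d\sin\theta+\frac{\cos\theta}8\Bigr).
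\]
We have $2|\im\zeta||U_1||f_3|\le\frac14\psi|U_1|^2+4|\im\zeta|^2|f_3|^2/\psi$. So
\eqref{eq:symbol} follows once we know that
\[
 \frac{(1+c)(7+8d)}{32}-4c\Bigl(d\sin\theta+\frac{\cos\theta}8\Bigr)^2\ge\frac7{32}.
\]
The left-hand side is concave in $d$, so it suffices to check the endpoints. For
$d=0$ it equals $(1+c)(7-c)/32\ge7/32$. For $d=\frac12$ we use
\[
 (4\sin\theta+\cos\theta)^2\le5(4\sin^2\theta+\cos^2\theta)=\tfrac52(5-3c).
\]
This gives the lower bound $(11-14c+15c^2)/32\ge(11-\frac{49}{15})/32>7/32$.
\end{proof}

\section{Existence for the linear model}\label{app:existence}

\begin{proof}[Proof of Proposition~\ref{prop:existence}]
Let $V_j\subset V_0$ be spanned by the first $j$ eigenfunctions of $b$ with respect
to $(\cdot,\cdot)$, and let $\Pi_j$ be the orthogonal projection onto $V_j$. These
projections are uniformly bounded on $V$, and they converge strongly to $\Pi$ on
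$L^2$. Consider Lagrange's equations on $\R^3\times SO(3)\times V_j$, with the
pressure~\eqref{eq:penalty} and with
$\tau=-\mu p\,\dot y_\parallel/(|\dot y_\parallel|+1/j)$. They are
\eqref{eq:momenta} and~\eqref{eq:deform} for $\phi\in V_j$. The forces are
continuous, and the kinetic energy is positive definite while $\norm u$ is smaller
than a constant that does not depend on $j$. Peano's theorem gives a local solution.
Its energy identity yields the bounds at the start of the proof of
Lemma~\ref{lem:apriori}, uniformly in $j$. In particular $\norm{u_j}_V^2\le C\eps$,
so for small $\eps$ the solution exists on $[0,T]$.

Fix such an $\eps$. The tractions $f_j$ are bounded in $L^2((0,T)\times\Gamma)$,
since $|f_j|\le(1+\mu)|\dot y_j|/\kappa$. Hence $w_j=\Pi_jz_j$ is bounded in
$L^2(0,T;V_0)\cap H^1(0,T;V_0')$. By the Aubin--Lions and Arzel\`a--Ascoli theorems
we may assume that $w_j$ converges in $L^2(0,T;L^2)$, that $u_j$ converges in
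$C([0,T];L^2)$, and that $x_j,\dot x_j,R_j,L_j$ converge uniformly. The relation
\[
 R_j^TL_j=\int_\Omega\rho\,(X+u_j)\times
 \bigl(\omega_j\times X+(1-\Pi_j)(\omega_j\times u_j)+w_j\bigr)
\]
is a linear equation for $\omega_j$, whose matrix $\II+O(\sqrt\eps)$ converges
uniformly. So $\omega_j$ converges in $L^2(0,T)$, and
$\dot u_j=w_j-\Pi_j(\omega_j\times u_j)$ converges in $L^2(0,T;L^2)$.

By the trace inequality $\norm\phi_{L^2(\Gamma)}^2\le C\norm\phi\norm\phi_V$, both
$y_j$ and $\dot y_j$ converge in $L^2((0,T)\times\Gamma)$, and along a subsequence
almost everywhere. Thus $p_j$ converges in $L^2$ to the
pressure~\eqref{eq:penalty}. Any weak limit of $\tau_j$
satisfies~\eqref{eq:coulomb}, because $\tau_j$ converges almost everywhere on
$\{\dot y_\parallel\ne0\}$. We can now pass to the limit in the integrated
equations. The energy inequality follows by lower semicontinuity.
\end{proof}

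\end{document}
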